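# FREE PROJECTIVE MODULES, WITT CANCELLATION AND CONJUGACY THEOREMS FOR LIE ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a connected noetherian algebra over a field of characteristic zero. If $\dim R\le 3$, the maximal abelian diagonalizable subalgebras of $\mathfrak g\otimes R$ are conjugate for every split semisimple $\mathfrak g$ if and only if finitely generated projective $R$-modules are free. If $\dim R\le 5$, the only further condition is Witt cancellation for split forms. Both bounds are sharp.

We work over a field $k$ of characteristic zero. Rings are nonzero commutative $k$-algebras.

Let $\mathfrak g$ be a finite dimensional split semisimple Lie algebra and $G$ its simply connected group. For a ring $R$, regard $\mathfrak g(R)=\mathfrak g\otimes R$ as a Lie algebra over $k$. An element $p$ is *$k$-diagonalizable* if $\operatorname{ad}p$ is diagonalizable over $k$. A *MAD* is a subalgebra maximal among the abelian subalgebras consisting of such elements. It is *regular* if it contains an element at which the discriminant polynomial of $\mathfrak g$ is a unit. We say that *conjugacy holds* for $\mathfrak g$ over $R$ if $G(R)$ acts transitively on the MADs of $\mathfrak g(R)$.

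Pianzola [Pzl, Theorem 1] proved the following when $X=\operatorname{Spec}R$ is connected and has a rational point. The regular MADs are conjugate if $\operatorname{Pic}X_{\rm red}=0$. Conjugacy holds under his condition (TLT): for every standard Levi subgroup $L$ of $G$, all Zariski locally trivial $L$-torsors over $X_{\rm red}$ are trivial.

Condition (TLT) involves torsors under spin groups and exceptional groups, and we shall see that it is not necessary. We determine up to which dimension it can be replaced by two classical conditions, which are necessary if conjugacy is to hold for all $\mathfrak g$. Write $q_n$ for the split quadratic form of rank $n$.

**(PF)** Every finitely generated projective $R$-module is free.

**(WC)** If $q$ is a quadratic space over $R$ and $q\perp q_2\simeq q_{n+2}$, then $q\simeq q_n$.

**Theorem 1.** *Let $X=\operatorname{Spec}R$ be connected.*

(i) (Criterion.) *Conjugacy holds for $\mathfrak g$ over $R$ if and only if $H^1(X,L)\to H^1(X,G)$ has trivial kernel for every standard Levi subgroup $L$. The regular MADs are conjugate if and only if this is so for the split maximal torus.*

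(ii) *Assume* (PF). *Then conjugacy holds for $\mathfrak g$ in each of the following cases.*

- (a) *$R$ is noetherian and $\dim R\le 3$.*
- (b) *Every simple factor of $\mathfrak g$ has type $A_n$, $C_n$, $B_3$, $D_4$ or $G_2$.*

(iii) *Assume* (PF) *and* (WC). *Then conjugacy holds for $\mathfrak g$ in each of the following cases.*

- (a) *$R$ is noetherian and $\dim R\le 5$.*
- (b) *No simple factor of $\mathfrak g$ has type $E$ or $F$.*

*Conversely, conjugacy for all classical $\mathfrak g$ implies* (PF) *and* (WC).

(iv) (Sharpness.) *Over every $k$ there exist regular noetherian domains of the following kinds.*

- (a) *One of dimension $4$, satisfying* (PF), *over which conjugacy fails for every $\mathfrak g$ not covered by* (ii)(b).
- (b) *One of dimension $6$, satisfying* (PF) *and* (WC), *over which conjugacy fails in types $E_7$ and $E_8$.*
- (c) *For each $\mathfrak g\neq0$, one with nonzero Picard group over which conjugacy holds for $\mathfrak g$.*

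Part (i) turns conjugacy into transitivity of $G(R)$ on the $R$-points of flag varieties. A map from a scheme of dimension $d$ to a flag variety can be moved off the Schubert varieties of codimension greater than $d$. This confines the problem to a ball of radius $d-1$ in the Dynkin diagram, and gives (ii)(a). Part (iii)(a) also needs a computation in the 27-dimensional module of $E_6$. The rings in (iv), constructed at the end of the paper, are obtained by trivializing torsors generically while preserving a class in a Chow group.

## 2 Remarks

(i) Theorem 1(i) contains both conjugacy statements of [Pzl], without the rational point. Indeed, a torsor in the kernel is a pull-back of $G\to G/L$, so it is locally trivial. As it is smooth and $X$ is affine, its triviality can be tested over $X_{\rm red}$.

(ii) For normal noetherian rings, Chernousov, Gille and Pianzola [CGP, Theorem 7.1] identify MADs with maximal split tori, also for twisted forms. Theorem 1(i) is a modest extension of their work and of [Pzl], and (ii)(b) and (iii)(b) follow from it easily. The main results here are (ii)(a), (iii)(a) and (iv). Wendt [Wnd] studied stably trivial spin torsors over smooth affine varieties of small dimension by $\mathbb A^1$-homotopy theory. Our positive results cover all types, and $R$ need not be regular, reduced or finitely generated.

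(iii) Lemma 7 is a noetherian form of Kleiman's general translation argument [Klm]. Proposition 10 uses stable range conditions on weight coordinates in the manner of Stein [Stn]. Cutting down the dimension of a large ring, as in Proposition 12, is an idea of Claborn [Clb].

(iv) Two questions remain open. We do not know whether (PF) and (WC) imply conjugacy for $F_4$ and $E_6$ in every dimension. We also do not determine the best dimension bounds for finitely generated algebras, since our examples are not finitely generated.

## 3 Notation and conventions

From now on $X=\operatorname{Spec}R$ is connected, and $H^1$ denotes étale cohomology. Fix a split maximal torus and a Borel subgroup $T\subset B\subset G$. Let $\mathfrak h=\operatorname{Lie}T$, let $W$ be the Weyl group, and let $\Pi$ be the Dynkin diagram, numbered as in Bourbaki.

For $I\subset\Pi$, let $P_I$ and $P_I^-$ be the standard opposite parabolic subgroups, $L_I$ their common Levi subgroup, and $G_I$ its derived group. Then $G_I$ is simply connected, and $L_I$ is the semidirect product of $G_I$ and a subtorus of $T$.

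For $I\subset K\subset\Pi$, consider the condition

$$\mathrm C(I,K):\qquad H^1(X,L_I)\to H^1(X,L_K)\ \text{ has trivial kernel.}$$

It says that $L_K(R)\to (L_K/L_I)(R)$ is onto. Over an affine base, a parabolic subgroup and its Levi subgroup have the same $H^1$ [SGA3, XXVI 2.3]. Also $L_K(R)=G_K(R)T(R)$. Hence $\mathrm C(I,K)$ holds if and only if $G_K(R)$ is transitive on the $R$-points of the flag variety $G_K/(G_K\cap P_I)$. In particular, it can be checked on each connected component of $K$.

For $p_0\in\mathfrak h$, the orbit $O(p_0)$ is a closed subvariety of $\mathfrak g$ which meets $\mathfrak h$ in $Wp_0$. The stabilizer of $p_0$ is $W$-conjugate to some $L_I$ [Pzl, Propositions 8 and 9]. Every $L_I$ occurs: take for $p_0$ the sum of the fundamental coweights indexed by $\Pi\setminus I$.

**Proposition 4.** *An element $p\in\mathfrak g(R)$ is $k$-diagonalizable if and only if $p\in O(p_0)(R)$ for some $p_0\in\mathfrak h$.*

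*Proof.* The operator $\operatorname{ad}p$ is $R$-linear on a finitely generated module. So $p$ is $k$-diagonalizable if and only if $\varphi(\operatorname{ad}p)=0$ for some $\varphi\in k[t]$ which is a product of distinct linear factors. This proves "if".

Given such a $\varphi$, let $Z\subset\mathfrak g$ be the closed subscheme defined by $\varphi(\operatorname{ad}p)=0$. Each $\bar k$-point of $Z$ is conjugate to some $p_0\in\mathfrak h\otimes\bar k$ at which all roots of $\mathfrak g$ take values among the zeros of $\varphi$. There are finitely many such $p_0$, and they lie in $\mathfrak h$. Thus $Z_{\rm red}$ is a finite disjoint union of closed orbits $O(p_0)$.

Let $v$ be tangent to $Z$ at $p_0$. Subtracting an element of $[\mathfrak g,p_0]$, the tangent space of the orbit, we may assume $[v,p_0]=0$. Over the dual numbers,

$$0=\varphi(\operatorname{ad}(p_0+\varepsilon v))=\varepsilon\,\varphi'(\operatorname{ad}p_0)\operatorname{ad}v .$$

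Since $\varphi'(\operatorname{ad}p_0)$ is invertible, $v=0$. So $Z$ is smooth, and is the disjoint union of these orbits as a scheme. A morphism from the connected scheme $X$ to $Z$ factors through one of them. ∎

*Proof of Theorem 1(i).* If $p\in\mathfrak h(R)$ is $k$-diagonalizable and $\alpha$ is a root, then $\alpha(p)$ is a zero of a polynomial $\varphi$ as above. By connectedness $\alpha(p)\in k$, so $p\in\mathfrak h$. The centralizer of $\mathfrak h$ is $\mathfrak h(R)$. Hence $\mathfrak h$ is a regular MAD, and it is the only MAD contained in $\mathfrak h(R)$.

Assume $\mathrm C(I,\Pi)$ for all $I$, and let $\mathfrak a$ be a MAD. It is finite dimensional [Pzl, Theorem 1(i)], so $\mathfrak g(R)$ is a finite sum of weight spaces for $\mathfrak a$. Choose $p\in\mathfrak a$ at which no nonzero weight vanishes. Then $p$ and $\mathfrak a$ have the same centralizer. By Proposition 4 and the assumption, after conjugating we have $p\in\mathfrak h$. Then $\mathfrak h$ centralizes $\mathfrak a$, so $\mathfrak a=\mathfrak h$.

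If $\mathfrak a$ is regular, take instead a regular $p\in\mathfrak a$. The corresponding $p_0$ is regular, so $\mathrm C(\emptyset,\Pi)$ suffices to conjugate $p$ to $p_0$. This moves $\mathfrak a$ into $\mathfrak h(R)$, hence onto $\mathfrak h$.

Conversely, any $p\in O(p_0)(R)$ lies in a MAD, which is regular if $p_0$ is. If that MAD is conjugate to $\mathfrak h$, then $p$ is conjugate to an element of $Wp_0$, hence to $p_0$. So $G(R)\to O(p_0)(R)$ is onto. ∎

**Lemma 5.** *Let $I\subset K\subset K'$. If $\mathrm C(I,K)$ and $\mathrm C(K,K')$ hold, so does $\mathrm C(I,K')$. If $\mathrm C(I,K')$ holds, so does $\mathrm C(I,K)$. Consequently, conjugacy holds for $\mathfrak g$ if and only if $\mathrm C(K\setminus\{i\},K)$ holds for all connected $K\subset\Pi$ and all $i\in K$. In particular, conjugacy passes to subdiagrams.*

*Proof.* Compose the maps on $H^1$, and use Theorem 1(i). ∎

Call a diagram *special* if all its components have type $A$ or $C$.

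**Lemma 6.** *Assume* (PF), *and let $I\subset K$.*

(i) *$\mathrm C(I,K)$ holds if and only if $H^1(X,G_I)\to H^1(X,G_K)$ has trivial kernel.*

(ii) *If $I$ is special, $\mathrm C(I,K)$ holds. If $I'$ is obtained from $I$ by deleting special components, then $\mathrm C(I',K)$ implies $\mathrm C(I,K)$.*

*Proof.* The quotient map from $L_I$ to the split torus $L_I/G_I$ has a section, and $\operatorname{Pic}R=0$. So $H^1(X,G_I)\to H^1(X,L_I)$ is onto and has trivial kernel. The same holds for $K$, and (i) follows.

By (PF), all $SL_n$-torsors are trivial. So are all $Sp_{2n}$-torsors, because a nonzero free symplectic module splits off a hyperbolic plane. Since $G_I$ is the product of the groups attached to the components of $I$, (ii) follows from (i). ∎

A closed subset of a noetherian scheme has *codimension $\ge c$* if the local rings at all its points have dimension $\ge c$.

**Lemma 7.** *Let $R$ be noetherian and $f:X\to G/P_I$ a morphism. Let $Z_1,\dots,Z_r\subset G/P_I$ be closed, with $Z_j$ of codimension $\ge c_j$. Then there is $g\in G(k)$ such that each $(gf)^{-1}(Z_j)$ has codimension $\ge c_j$.*

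*Proof.* The map $G\times X\to G/P_I$, $(g,x)\mapsto gf(x)$, is flat. Indeed, it is a base change of the smooth map $(g,y)\mapsto(gy,y)$, followed by a projection. So the preimage of $Z_j$ has codimension $\ge c_j$.

Restrict to the big cell of $G$, a product of copies of $\mathbb A^1$ and $\mathbb G_m$, and specialize its coordinates one at a time, as follows. Let $A$ be noetherian, and let $Z$ be closed of codimension $\ge c$ in $\operatorname{Spec}A[t]$ or $\operatorname{Spec}A[t^{\pm1}]$. For all but finitely many $a\in k^\times$, no minimal prime of $Z$ contains $t-a$. The primes in $Z$ containing $t-a$ then have height $\ge c+1$. By Krull's theorem their images in $A$ have height $\ge c$. ∎

**Proposition 8.** *Let $\Pi$ be connected, $I=\Pi\setminus\{i\}$, and $J\subset\Pi$. Let $\Omega_J\subset G/P_I$ be the open $P_J^-$-orbit of the base point.*

(i) *If $\mathrm C(I\cap J,J)$ holds, then $\Omega_J(R)$ lies in the $G(R)$-orbit of the base point.*

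(ii) *If $J$ contains all nodes at distance less than $d$ from $i$, the complement of $\Omega_J$ has codimension $\ge d+1$.*

(iii) *If both hypotheses hold and $R$ is noetherian of dimension $\le d$, then $\mathrm C(I,\Pi)$ holds.*

*Proof.* (i) Let $U$ be the unipotent radical of $P_J^-$. Then

$$P_J^-\cap P_I=(U\cap P_I)\rtimes(L_J\cap P_I).$$

So there is an $L_J$-equivariant map $\Omega_J\to L_J/(L_J\cap P_I)$, whose fibre over the base point is $U/(U\cap P_I)$. By hypothesis, $L_J(R)$ moves any point of $\Omega_J(R)$ into this fibre. The point then lifts to $U(R)$, since torsors under the split unipotent group $U\cap P_I$ are trivial over $X$.

(ii) The variety $G/P_I$ is the union of the cells $B^-wP_I/P_I$, where $w$ is minimal in $wW_I$. Such a cell has codimension $\ell(w)$, and it lies in $\Omega_J$ if $w\in W_J$.

Suppose $w\notin W_J$. Each connected component of the support of $w$ contains a right descent of $w$, and the only right descent is $i$. So the support is connected and contains $i$. It also contains a node outside $J$. It therefore has at least $d+1$ nodes, and $\ell(w)\ge d+1$.

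(iii) By (ii) and Lemma 7, every $R$-point of $G/P_I$ has a translate in $\Omega_J(R)$. Apply (i). ∎

*Proof of Theorem 1(ii).* In the types listed in (b), every proper subdiagram is special. So (b) follows from Lemmas 5 and 6.

For (a), by Lemma 5 it suffices to prove $\mathrm C(\Pi\setminus\{i\},\Pi)$ for every connected $\Pi$. Let $J$ consist of the nodes at distance at most $2$ from $i$. A component of $J\setminus\{i\}$ consists of a neighbour $j$ of $i$ and the other neighbours of $j$. If there are two of the latter, $j$ is a branch node and the component has type $A_3$. Otherwise it has type $A_1$, $A_2$ or $C_2$. Thus $J\setminus\{i\}$ is special, and Lemma 6 and Proposition 8(iii) apply. ∎

**Remark.** If $R$ is noetherian of dimension $\le3$, conjugacy for a single simple $\mathfrak g$ of rank $\ge6$ is already equivalent to (PF). Its diagram contains $A_5$, so conjugacy makes all direct summands of $R^6$ free. By the theorems of Serre and Forster [Bss, Ch. IV], every finitely generated projective module is the sum of a free module and one of rank $\le3$, and the latter has six generators.

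**Lemma 9.** *Assume* (PF). *Then* (WC) *holds if and only if, for all $n\ge1$, the group $Spin_{n+2}(R)$ is transitive on the $R$-points of the projective quadric $Q^n$ defined by $q_{n+2}$.*

*Proof.* By (PF), an $R$-point of $Q^n$ is spanned by a unimodular isotropic vector $v$. Such a vector lies in a hyperbolic plane, whose orthogonal complement is isometric to $v^\perp/Rv$. So transitivity implies (WC).

Conversely, (WC) gives an isometry $\gamma$ taking the standard isotropic vector to $v$. After composing with a reflection of $q_n$, we may assume $\det\gamma=1$. Since $H^1(X,T)=1$, every class in $H^1(X,\mu_2)$ is the spinor norm of an $R$-point of the split maximal torus of $SO_{n+2}$. This torus fixes the base point of $Q^n$. Multiplying $\gamma$ on the right by a suitable point of it, we obtain an element which lifts to $Spin_{n+2}(R)$. ∎

In type $E_6$, Proposition 8 reaches only dimension $4$. The next result supplies dimension $5$.

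**Proposition 10.** *Let $R$ be noetherian of dimension $\le5$ and satisfy* (PF). *Let $G$ have type $E_6$, and put $I=\Pi\setminus\{1\}$, $J=\Pi\setminus\{6\}$. Then every $G(R)$-orbit in $(G/P_I)(R)$ meets $\Omega_J(R)$.*

*Proof.* We use Cartan's model of the module $V$ of highest weight $\varpi_1$. Under $G_{\Pi\setminus\{2\}}=SL(E)$, where $E=k^6$,

$$V=E\oplus\Lambda^2E^*\oplus E=\{(x,\omega,y)\},$$

and the invariant cubic form is $\operatorname{Pf}(\omega)+\omega(x,y)$. The highest weight vector is $(e_1,0,0)$. The partial derivatives of the cubic vanish there, hence on all of $G/P_I\subset\mathbb P(V)$. Thus on $G/P_I$ we have $\omega(x,\cdot)=0$, and each $4\times4$ Pfaffian of $\omega$ is, up to sign, a minor $x_ay_b-x_by_a$.

The ten coordinates

$$x_1,\dots,x_5,\quad \omega_{16},\dots,\omega_{56}\tag{10.1}$$

correspond to the weights $\mu$ for which $\varpi_1-\mu$ does not involve $\alpha_6$. These weights form one $W_J$-orbit. By the Bruhat decomposition, $\Omega_J$ is the locus where the coordinates (10.1) do not all vanish.

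By (PF), an $R$-point of $G/P_I$ is spanned by a unimodular vector $(x,\omega,y)$. Let $\mathfrak x=(x_1,\dots,x_6)\subset R$. This ideal is unchanged by $SL_6(R)$.

Step 1: *We may assume $\omega\equiv e_5^*\wedge e_6^*\pmod{\mathfrak x}$.* The locus $x=0$ in the 16-dimensional variety $G/P_I$ misses $\Omega_{\Pi\setminus\{2\}}$, so it has codimension $\ge4$ by Proposition 8(ii). The locus $x=0=\omega$ has codimension $11$. By Lemma 7 we may assume that $\bar R=R/\mathfrak x$ has dimension $\le1$ and that $\omega$ is unimodular over $\bar R$. (If $\mathfrak x=R$, there is nothing to prove.)

Over $\bar R$ the form $\omega$ satisfies the Plücker relations. So it generates $\Lambda^2N$ for a direct summand $N$ of rank $2$ of $E^*\otimes\bar R$. By Serre's splitting theorem $N$ is free, and $\omega=\lambda\wedge\lambda'$ for a basis $\lambda,\lambda'$ of $N$.

Since $\dim\bar R\le1$, elementary matrices act transitively on unimodular rows of length $\ge3$ over $\bar R$ [Bss, Ch. V]. Use them to move $\lambda'$ to $e_6^*$, and then, fixing $e_6^*$, to move $\lambda$ into $e_5^*+\bar Re_6^*$. Elementary matrices lift to $SL_6(R)$, which proves Step 1.

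Step 2: *A unimodular linear form.* From $\omega(x,\cdot)=0$ we now get $x_5,x_6\in\mathfrak x^2$. Consider the linear forms

$$\xi=(x_2,-x_1,x_4,-x_3,x_6,-x_5),\qquad \eta=\omega(e_5,\cdot)\equiv e_6^*\pmod{\mathfrak x}.$$

Note that $\xi=\psi(x,\cdot)$ for an alternating form $\psi$. Let $\mathfrak n\subset\mathfrak x$ be the ideal of $2\times2$ minors of the matrix with rows $\xi,\eta$. The minors involving the last column show that $x_1,\dots,x_4\in\mathfrak n+\mathfrak x^2$. Hence $\mathfrak x=\mathfrak n+\mathfrak x^2$. By Nakayama's lemma there is $r\in1+\mathfrak x$ with $r\mathfrak x\subset\mathfrak n$.

We claim that $\xi+r\eta$ is unimodular. Suppose it vanishes modulo a prime $\mathfrak p$. Then $\mathfrak n\subset\mathfrak p$, so $r\in\mathfrak p$ or $\mathfrak x\subset\mathfrak p$. In the first case $\xi\equiv0$, so $\mathfrak x\subset\mathfrak p$ again. But then $\xi+r\eta\equiv e_6^*\pmod{\mathfrak p}$, a contradiction.

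Step 3: *Conclusion.* Choose $e\in R^6$ with

$$\psi(x,e)+r\,\omega(e_5,e)=1 .$$

There is then no prime modulo which $x$ is a multiple of $e$ and $\omega(\cdot,e)=0$. By (PF), some element of $SL_6(R)$ takes $e$ to $e_6$. After applying it, the coordinates (10.1) generate the unit ideal. ∎

*Proof of Theorem 1(iii).* By Lemmas 5 and 6, we must check $\mathrm C(I,\Pi)$ when $\Pi$ is connected and $I=\Pi\setminus\{i\}$ is not special.

Let $\Pi$ have type $B$ or $D$. The non-special component $I'$ of $I$ is a terminal subdiagram of type $B$ or $D$. One passes from $I'$ to $\Pi$ by adding one node at a time, and the flag variety at each step is a quadric. Lemmas 9, 5 and 6 give $\mathrm C(I,\Pi)$. This proves (b).

Now let $R$ be noetherian of dimension $\le5$.

*Type $E_6$.* We have $i=1$ or $6$, and by symmetry we may take $i=1$. The subdiagram $J$ of Proposition 10 has type $D_5$. So (b) and Propositions 10 and 8(i) apply.

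*Types $E_7$ and $E_8$.* Let $J$ consist of the nodes at distance at most $4$ from $i$. If $i=1$, then $J$ has type $E_6$. For $(E_7,\,i=7)$ it has type $D_6$, and for $(E_8,\,i=8)$ it has type $A_5$. Proposition 8(iii) settles these cases. Thus $\mathrm C$ holds at each step of the chain $D_5\subset E_6\subset E_7\subset E_8$. The remaining cases are $(E_7,\,i=6)$ and $(E_8,\,i=6,7)$. There $I$ is the disjoint union of a term of this chain and a component of type $A$, so Lemmas 5 and 6 apply.

*Type $F_4$.* Here $I$ has type $B_3$. Realize $F_4$ as the fixed group of the diagram involution of $E_6$. The lowest root of $E_6$ and $\alpha_2,\dots,\alpha_5$ form a base of a subsystem of type $D_5$, on which the involution acts as the diagram automorphism. This subsystem is $W$-conjugate to a standard one, by a rotation of the extended diagram. We obtain

$$G_I=Spin_7\subset Spin_{10}\subset E_6,$$

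where the first inclusion is the standard one. Take a $G_I$-torsor that becomes trivial under $F_4$. By the case $E_6$ and Lemma 6(i), it becomes trivial under $Spin_{10}$, hence under $Spin_{11}$. By (b) for type $B_5$, it is trivial. This proves (a).

Finally, conjugacy for all $\mathfrak{sl}_n$ gives transitivity on all Grassmannians, hence (PF). Conjugacy for the orthogonal algebras then gives (WC), by Lemma 9. ∎

## 11 Three examples

Fix an integer $d\ge1$ and a set $\mathcal F$ of pairs $(G,L)$, where $G$ is split, semisimple and simply connected and $L$ is a standard Levi subgroup. Let $Y$ be a smooth connected affine variety. A *modification* of $Y$ is a morphism $Y'\to Y$ of one of two kinds.

**(M1)** $Y'=Y\times_{G/L}G$, for some $(G,L)\in\mathcal F$ and some $f:Y\to G/L$.

**(M2)** $Y'=\{\sum a_jt_j=1\}\subset Y\times\mathbb A^m$, where the common zero locus of $a_1,\dots,a_m\in k[Y]$ has codimension $>d$.

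The first is a Zariski locally trivial $L$-torsor. The second is an affine bundle over the complement of the zero locus. In both cases $Y'\to Y$ is smooth, $Y'$ is affine and connected, and the preimage of an integral closed subscheme is integral or empty. The base change of a modification along a composite of modifications is a modification.

**Proposition 12.** *Let $Y_0$ be a smooth connected affine variety. There is a directed system of varieties $Y_\nu$, each obtained from $Y_0$ by finitely many modifications, such that $R=\varinjlim k[Y_\nu]$ has the following properties.*

(i) *$G(R)\to(G/L)(R)$ is onto for all $(G,L)\in\mathcal F$.*

(ii) *$R$ is a regular noetherian domain of dimension $\le d$.*

*Proof.* Consider a directed system lying over $Y_0$ whose transition maps are composites of modifications. Enlarge it as follows. The new indices are the pairs $(\mu,F)$, where $F$ is a finite set of modifications of members $Y_\nu$ with $\nu\le\mu$. The corresponding variety is the fibre product over $Y_\mu$ of their base changes. The new system is of the same kind, and it contains the old one as the terms with $F=\emptyset$.

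Start with $\{Y_0\}$, repeat this enlargement countably often, and take the union. Every modification of a member is then a transition map. An $R$-point of $G/L$ comes from some $Y_\nu$, so (i) holds.

Clearly $R$ is a domain. Let $\mathfrak P$ be a prime of $R$, with contractions $\mathfrak p_\nu\subset k[Y_\nu]$. Each $\mathfrak p_\nu$ has height $\le d$, for otherwise (M2) would give $\mathfrak p_\nu R=R$. By flatness the heights do not decrease with $\nu$, so they are constant for $\nu\ge\mu$, say.

For such $\nu$, the ideal $\mathfrak p_\mu k[Y_\nu]\subset\mathfrak p_\nu$ is prime and lies over $\mathfrak p_\mu$. Its height is at least that of $\mathfrak p_\mu$, so it equals $\mathfrak p_\nu$. Thus $\mathfrak P=\mathfrak p_\mu R$ is finitely generated, and $R$ is noetherian by Cohen's theorem. Finally, $R_{\mathfrak P}$ is flat over the regular local ring $k[Y_\mu]_{\mathfrak p_\mu}$, and the closed fibre is a field. So it is regular of dimension $\le d$. ∎

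For a smooth variety $Y$, write $Ch(Y)=CH(Y)/2$. Let $A(Y)$ be the quotient of $Ch(Y)$ by the ideal generated by the Chern classes of positive degree of all vector bundles. By the splitting principle, the Steenrod operation $S^2:Ch^j\to Ch^{j+2}$ of [Brs] descends to $A(Y)$. It commutes with pull-back, and over $\mathbb C$ it corresponds to $Sq^4$ under the cycle map.

We use the following values, for $G$ split, semisimple and simply connected [Kac]:

- $CH(G)\otimes\mathbb Q=\mathbb Q$, and $Ch^j(G)=0$ for $j=1,2,4$.
- $Ch(SL_n)=\mathbb F_2$.
- $Ch(Spin_n)$ has dimension $2$ for $n=9,10$, dimension $4$ for $n=11,12$, and dimension $8$ for $n=13,14$.

**Lemma 13.** *A modification* (M2) *induces isomorphisms on $CH^j$ and $A^j$ for $j\le d$. For* (M1),

$$CH(Y')=CH(Y)\otimes_{CH(G/L)}CH(G),\qquad A(Y')=A(Y)\otimes_{Ch(G/L)}Ch(G).$$

*In particular, $A(Y')=A(Y)$ if $G=SL_n$.*

*Proof.* In both cases $K_0(Y)\to K_0(Y')$ is onto. For (M2) this follows from localization and homotopy invariance. For (M1), $K_0(Y)$ is the $L$-equivariant $K_0$ of $Y'$. The forgetful map is onto because $L$ is split reductive with simply connected derived group [Mrk]. So all Chern classes on $Y'$ come from $Y$, and it suffices to prove the assertions on $CH$. For (M2) these again follow from localization and homotopy invariance.

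For (M1), let $P$ be the standard parabolic subgroup with Levi subgroup $L$. Then $CH(G/L)=CH(G/P)$. Put

$$Z=Y'/(B\cap L)=Y\times_{G/P}G/B .$$

The maps $G/B\to G/P$ and $Z\to Y$ are Zariski locally trivial, with the cellular projective fibre $P/B$. Choose classes in $CH(G/B)$ which restrict to a basis of $CH(P/B)$. By the Leray–Hirsch theorem for Chow groups [EG], they form a basis of $CH(G/B)$ over $CH(G/P)$, and of $CH(Z)$ over $CH(Y)$. Hence

$$CH(Z)=CH(Y)\otimes_{CH(G/P)}CH(G/B).$$

Now $CH(Y')$ and $CH(G)$ are the quotients of $CH(Z)$ and $CH(G/B)$ by the first Chern classes of the characters of $T$. This gives the formula. The last assertion holds because the Chow rings of flag varieties of type $A$ are generated by Chern classes. ∎

**Lemma 14.** *Let $(\Pi,I)$ have type $(B_4,B_3)$, $(D_5,D_4)$, $(F_4,B_3)$ or $(E_7,D_6)$, and let $L=L_I$. Then $A^1(G/L)=0$ and $A^4(G/L)=\mathbb F_2$. In the last case, $S^2:A^4(G/L)\to A^6(G/L)$ is injective.*

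*Proof.* The Chow ring and $K_0$ of the cellular variety $G/P_I$ do not depend on the base field. So we may take $k=\mathbb C$ and use singular cohomology.

Let $h$ be the ample generator of $\operatorname{Pic}(G/P_I)$. In each case Chevalley's formula gives $CH^j=\mathbb Zh^j$ for $j\le3$. In the first case there is one Schubert class of codimension $4$, and $h^4$ is twice that class. In the other cases there are two, and $h^4$ is their sum.

The variety $M=G/G_I$ is a $\mathbb G_m$-torsor over $G/L$ with class $\pm h$. The Gysin sequence identifies $H^{\rm even}(M,\mathbb Z)$ with $CH(G/L)/(h)$, and likewise modulo $2$. Thus

$$H^2(M,\mathbb Z)=H^4(M,\mathbb Z)=H^6(M,\mathbb Z)=0,\qquad H^8(M,\mathbb F_2)=\mathbb F_2 .$$

It follows that every map $M\to BU$ lifts to the 7-connected cover of $BU$. On that cover $c_4$ is divisible by $3!$, by Bott's divisibility theorem. So, modulo $2$, every vector bundle on $M$ has $c_1=\dots=c_4=0$. Wu's formula then gives $c_6=Sq^4c_4+c_2c_4=0$. Therefore

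$$A^1(G/L)=0,\qquad A^4(G/L)=H^8(M,\mathbb F_2),\qquad A^6(G/L)=H^{12}(M,\mathbb F_2).$$

In the last case, consider the principal bundle $Spin_{12}\to E_7\to M$. We use the following facts on cohomology modulo $2$ [MT].

- The suspensions $z_7,z_{11}\in H^*(Spin_{12})$ of the Stiefel–Whitney classes $w_8,w_{12}$ are universally transgressive. One has $Sq^4z_7=z_{11}$, and $z_{11}$ is indecomposable.
- $H^*(E_7)$ has algebra generators in degrees $3,5,9,15,17,23,27$.

Let $u\in H^8(M,\mathbb F_2)$ be a transgression of $z_7$. If $Sq^4u=0$, then $z_{11}$ transgresses to zero, and so extends to $E_7$. This is impossible, since every class in $H^{11}(E_7)$ is decomposable. So $Sq^4u\neq0$. ∎

*Proof of Theorem 1(iv)(a).* Take $d=4$, and let $\mathcal F$ consist of all pairs with $G=SL_n$. Let $Y_0$ be the product of the first three varieties $G/L$ of Lemma 14. The ring $R$ of Proposition 12 satisfies (PF), since $SL_n(R)$ is transitive on every Grassmannian.

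For each factor $G/L$, the map $A^4(G/L)\to A^4(Y_0)$ is split injective. By Lemma 13, $A^4(Y_0)=A^4(Y_\nu)$. So $Ch^4(G/L)\to A^4(Y_\nu)$ is nonzero for every $\nu$.

If the projection $\operatorname{Spec}R\to G/L$ lifted to $G$, so would some $Y_\nu\to G/L$. The map above would then factor through $Ch^4(G)=0$, a contradiction. Hence conjugacy fails in types $B_4$, $D_5$ and $F_4$. Every diagram not covered by (ii)(b) contains one of these, so Lemma 5 applies. Finally, $\dim R=4$ by (ii)(a). ∎

*Proof of Theorem 1(iv)(b).* Take $d=6$. Let $\mathcal F$ consist of all pairs with $G=SL_n$, together with the pairs $(Spin_{n+2},L)$ belonging to the quadrics $Q^n$ for $n\ge7$. Let $Y_0$ be the last variety of Lemma 14. The resulting ring $R$ satisfies (PF). Transitivity holds on $Q^n(R)$ for $n\ge7$ by construction, and for $n\le6$ by (ii)(b). So $R$ satisfies (WC), by Lemma 9.

The variety $Y_0$ has the property

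$$A^1(Y)=0,\quad\text{and}\quad S^2:A^4(Y)\to A^6(Y)\ \text{ is injective.}\tag{$*$}$$

We claim that if $Y$ has $(*)$ and $Y'\to Y$ is a modification, then $A^j(Y)\to A^j(Y')$ is injective for $j\le6$ and bijective for $j=1,4$. It follows that $Y'$ has $(*)$ too.

By Lemma 13, only the modifications attached to quadrics need attention. So let $G=Spin_{n+2}$, with maps $f:Y\to G/L$ and $\pi:G\to G/L$. The ring $Ch(G/L)=Ch(Q^n)$ is generated by the hyperplane class $h$ and the class $l$ of a maximal linear subspace. The latter has degree $m=\lceil n/2\rceil\ge4$. Since $h$ vanishes in $A(Y)$ and in $Ch(G)$,

$$A(Y')=\big(A(Y)\otimes Ch(G)\big)/(\rho),\qquad \rho=f^*l\otimes1+1\otimes\pi^*l .$$

Surjectivity in degrees $1$ and $4$ follows from $A^1(Y)=0$ and $Ch^1(G)=Ch^2(G)=Ch^4(G)=0$. For injectivity there are three cases.

- *$m=4$.* Here $Ch^6(Q^n)\subset(h)$, so $S^2f^*l=0$ in $A^6(Y)$. By $(*)$, $f^*l=0$. Thus $A(Y')=A(Y)\otimes\big(Ch(G)/(\pi^*l)\big)$, which contains $A(Y)$.
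- *$m=5,6$.* Lemma 13, applied to a point, gives $Ch(G)/(\pi^*l)=Ch(L)=Ch(Spin_n)$. Comparing the dimensions listed above shows that $\pi^*l\ne0$. The tensor product vanishes in degree $1$, so in degrees $\le6$ the ideal $(\rho)$ is spanned by $\rho$. It therefore meets $A(Y)\otimes1$ trivially in these degrees.
- *$m\ge7$.* The ideal $(\rho)$ vanishes in degrees $\le6$.

This proves the claim. So $A^4(Y_0)=\mathbb F_2$ injects into every $A^4(Y_\nu)$. As in (a), the map $\operatorname{Spec}R\to Y_0$ does not lift to $E_7$. Conjugacy fails for $E_7$, and by Lemma 5 for $E_8$. Finally, $\dim R=6$ by (iii)(a). ∎

*Proof of Theorem 1(iv)(c).* Let $N=\dim G/B$ and $d=2N$. Let $\mathcal F$ consist of all pairs $(G,L)$ for the given $G$. Let $Y_0$ be the variety of idempotent matrices of rank one and size $d+1$, an affine bundle over $\mathbb P^d$. Conjugacy holds for $\mathfrak g$ over the resulting ring $R$, by Theorem 1(i).

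Let $h$ be the pull-back of the hyperplane class. We show by induction that every $Y$ obtained from $Y_0$ by modifications satisfies

$$CH^j(Y)\otimes\mathbb Q=\mathbb Qh^j\neq0\qquad(0\le j\le d).$$

This is preserved by (M2). For (M1), let $c\in CH^j(G/L)$ with $1\le j\le N$. Choose $m$ with $N<jm\le2N$. Then $c^m=0$, while $h^{jm}\ne0$ on $Y$. Hence $f^*c=0$ rationally, and Lemma 13 gives $CH(Y')\otimes\mathbb Q=CH(Y)\otimes\mathbb Q$.

So the pull-back of $\mathcal O(1)$ is nontrivial on every $Y_\nu$, and hence over $R$. ∎

**Remark.** In examples (a) and (b), conjugacy fails even under the full automorphism group of $\mathfrak g(R)$. Let $\mathfrak a$ be a MAD which is not $G(R)$-conjugate to $\mathfrak h$. Since $\operatorname{Pic}R=0$, it is not regular. Its centralizer is that of an element of some $O(p_0)(R)$ with $p_0$ singular, so it is not abelian. The centralizer of $\mathfrak h$ is abelian.
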